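\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
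\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Transference along arbitrary sets of differences]{Intersective sets for the primes:\\ transference along arbitrary sets of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $R\subset\N$ is \emph{prime intersective} if it meets $A-A$ for every set $A$ of positive upper relative density in the primes. Bienvenu, Griesmer, Le and L\^e showed that an intersective set need not be prime intersective. We prove transference theorems in the positive direction in which algebraic structure of the differences is replaced by a non-concentration condition.
\begin{enumerate}
\item Outside a set of $(\log N)^{O(1)}$ differences, the $k$-point correlations of arbitrary sets of primes in $[N]$ are close to those of functions bounded by $(\log\log N)^{O(1)}$.
\item A set is prime intersective if its van der Corput constant remains $o(1/\log\log N)$ after any $(\log N)^{O(1)}$ elements are deleted.
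\item Multiple recurrence along a non-concentrated family of shifts passes from the integers to the primes if the family is controlled by a Gowers norm for bounded functions, with no rate required. It also passes, with no control hypothesis, if the family has density $N^{-o(1)}$ in a linear family.
\end{enumerate}
The main tool is a generalized von Neumann theorem for an arbitrary distribution of shifts. We also determine the sets $E$ for which intersectivity and $E$-intersectivity coincide, which answers two questions of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Restricted differences and transference to the primes}

Write $[N]=\{1,\dots,\lfloor N\rfloor\}$, and let $\P$ be the set of primes. For an infinite set $E\subset\N$ and $A\subset E$, put
\[
\overline d_E(A)=\limsup_{N\to\infty}\frac{|A\cap[N]|}{|E\cap[N]|}.
\]
Following \cite{BGLL}, we call $S\subset\N^k$ \emph{$k$-intersective for $E$} if every $A\subset E$ with $\overline d_E(A)>0$ contains a pattern $x,x+h_1,\dots,x+h_k$ with $(h_1,\dots,h_k)\in S$. For $k=1$ we say that $S$ is \emph{$E$-intersective}. This is shortened to \emph{intersective} when $E=\N$ and to \emph{prime intersective} when $E=\P$.

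Many sets that are $k$-intersective for $\N$ are known to be $k$-intersective for $\P$. Green and Tao \cite{GT08} proved this for arithmetic progressions, and Tao and Ziegler \cite{TZ08} for polynomial progressions. For $k=1$, L\^e \cite{Le} treated intersective polynomials, and Li and Pan \cite{LP} and Rice \cite{Rice} treated polynomials at prime arguments. Bienvenu, Griesmer, Le and L\^e \cite{BGLL} added the shifted Chen primes. They also showed that prime intersectivity implies intersectivity and that the converse is false. This leaves the problem of finding general conditions under which the converse holds.

The known positive results use special features of the set of differences. Some use a density theorem strong enough to apply at density $1/\log N$. Others use a restriction estimate for the set of differences. The rest insert sieve weights into a Cauchy--Schwarz argument that depends on the pattern being linear or polynomial; see \cite{CFZ,TZ15,TZ18} and the recent papers \cite{GrT,RT,Shao,TW}. We show that the Cauchy--Schwarz argument can be carried out for any distribution of shifts that is not too concentrated, and we derive general transference theorems from this.

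\subsection{Bounded models for correlations of primes}

Identify $[N]$ with $\Z_N=\Z/N\Z$. For $h=(h_0,\dots,h_k)$ and $f_0,\dots,f_k:\Z_N\to\R$, put
\[
I_h(f_0,\dots,f_k)=\E_{x\in\Z_N}\prod_{j=0}^k f_j(x+h_j).
\]
The normalized indicator function of a set of primes has size $\log N$. Our first result says that, in all but very few correlations, it can be replaced by a function of size $(\log\log N)^{O(1)}$.

\begin{Maintheorem}\label{thm:model}
For every $k\in\N$ there is $C>0$ such that the following holds for all large $N$. Let $A_0,\dots,A_k\subset\P\cap[N]$, let $f_j=(\log N)1_{A_j}$, and let $(\log N)^{-1/C}\le\epsilon\le1$. Then there are functions $g_j:\Z_N\to\R$ and a set $Z\subset\Z_N$ with
\[
|g_j|\le(\epsilon^{-1}\log\log N)^C,\qquad |Z|\le(\log N)^C,
\]
such that
\[
|I_h(f_0,\dots,f_k)-I_h(g_0,\dots,g_k)|\le\epsilon
\]
for every $h\in\Z_N^{k+1}$ satisfying $h_i-h_j\notin Z$ for all $i\ne j$.
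\end{Maintheorem}

The conclusion holds for each individual $h$, and one choice of the $g_j$ serves for all these $h$. A power of $\log\log N$ is unavoidable; see Remark \ref{rem:loglog}. The $g_j$ may take negative values, so further arguments are needed to deduce recurrence.

\subsection{Van der Corput sets}

For a finite nonempty set $S\subset\N$, let $\gamma(S)$ be the least $\gamma$ for which some probability measure $\mu$ on $S$ satisfies
\begin{equation}\label{eq:vdc}
\sum_{r\in S}\mu(r)\cos(2\pi r\xi)\ge-\gamma\qquad\text{for all }\xi\in\R,
\end{equation}
and put $\gamma(\varnothing)=1$. We call $\gamma(S)$ the van der Corput constant of $S$. The condition $\gamma(R\cap[N])\to0$ is the van der Corput property of Kamae and Mend\`es France \cite{KMF}, in the form with nonnegative coefficients. It is the standard sufficient condition for $R$ to be intersective. Indeed, Parseval's identity on $\Z_{2N}$ gives
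\[
\gamma\big([N]\setminus(A-A)\big)\ge |A|/2N\qquad\text{for }A\subset[N].
\]
For a relatively dense set of primes this bound has order $1/\log N$. After a polylogarithmic number of differences has been discarded, it can be improved exponentially.

\begin{Maintheorem}\label{thm:vdc}
There are absolute constants $C,c>0$ with the following property. Let $\delta>0$, let $N$ be large in terms of $\delta$, and let $A\subset\P\cap[N]$ satisfy $|A|\ge\delta\pi(N)$. Then there is a set $Z$ with $|Z|\le(\log N)^C$ and
\[
\gamma\big([N]\setminus((A-A)\cup Z)\big)\ge\frac{c\delta}{\log\log N}.
\]
In particular, $R\subset\N$ is prime intersective if
\[
\max_{|Z|\le(\log N)^C}\gamma\big((R\cap[N])\setminus Z\big)=o\Big(\frac1{\log\log N}\Big).
\]
\end{Maintheorem}

Some exceptional set is needed. A positive proportion of the primes up to $N$ are at distance $\gg\log N$ from all other primes (see \cite[Section 1]{TZ15}), while the Fej\'er kernel gives $\gamma([M])\le1/M$.

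As an example, suppose that $\gamma(R\cap[N])=o(1/\log\log N)$. This holds for $R=(B-B)\cap\N$ whenever $|B\cap[N]|/\log\log N\to\infty$. Let $D$ be any set with $|D\cap[N]|\ge(\log N)^{C+1}$ for large $N$. Then the product set $D\cdot R$ is prime intersective. To see this, choose $d$ uniformly from $D\cap[\sqrt N]$ and, independently, $r$ from an optimal measure on $R\cap[\sqrt N]$. The product $dr$ falls in $Z$ with probability $O(1/\log N)$, so conditioning on $dr\notin Z$ has a negligible effect on \eqref{eq:vdc}.

\subsection{Multiple recurrence}

The factor $\log\log N$ above comes from the small primes. It disappears, and purely qualitative hypotheses suffice, if the shifts are also not too concentrated in residue classes. As usual we write $W=\prod_{p\le w}p$.

\begin{definition}
A random vector $h=(h_0,\dots,h_k)\in\Z^{k+1}$ is \emph{$(C,w,N)$-spread} if, for all $i\ne j$ and $a\in\Z$, we have $|h_i-h_j|\le N$ and
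\begin{align*}
\Pr(h_i-h_j=a)&\le(\log N)^{-C},\\
\Pr(h_i-h_j\equiv a\bmod p)&\le(\log p)^{-C}\qquad\text{for all primes }w<p\le(\log N)^2.
\end{align*}
\end{definition}

We say that a statement holds \emph{eventually} if it holds for all sufficiently large $w$ and then all sufficiently large $N$.

\begin{definition}
A \emph{spread family} consists of random vectors $h=h^{w,N}$ with $h_0=0$ and $h_1,\dots,h_k\in[N/2]$ such that, for each $C$, the vector $h$ is eventually $(C,w,N)$-spread. The family is \emph{recurrent} if for each $\epsilon>0$ there is $\delta>0$ such that eventually
\[
\E\,I_h(g,\dots,g)\ge\delta\qquad\text{for all }g:\Z_N\to[0,1]\text{ with }\E_xg(x)\ge\epsilon.
\]
\end{definition}

For $s,q,H\in\N$, the local Gowers norm of $g:\Z_N\to\R$ is given by
\[
\|g\|_{s,q,H}^{2^s}=\E_{x\in\Z_N}\E_{t,t'\in[H]^s}\prod_{\omega\in\{0,1\}^s}g\big(x+q\,\omega\cdot(t-t')\big).
\]
For $q=1$ and $H=N$ this is the usual norm $\|g\|_{U^s(\Z_N)}$.

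\begin{definition}
A spread family is \emph{Gowers controlled} if there are a fixed $s$ and positive integers $q=q(w,N)$, $H=H(w,N)$ with the following properties. The integer $q$ has no prime factor exceeding $w$, we have $qH\le N$, and $\log H/\log\log N\to\infty$ as $N\to\infty$. Moreover, for each $\epsilon>0$ there is $\delta>0$ such that eventually
\[
|\E\,I_h(g_0,\dots,g_k)|\le\epsilon\qquad\text{whenever }|g_0|,\dots,|g_k|\le1\text{ and }\min_j\|g_j\|_{s,q,H}\le\delta.
\]
\end{definition}

Recurrence and Gowers control concern bounded functions only, and $\delta$ may depend on $\epsilon$ in any way.

\begin{Maintheorem}\label{thm:transfer}
Let $S\subset\N^k$, and suppose that there is a recurrent spread family with $(Wh_1,\dots,Wh_k)\in S$. Then $S$ is $k$-intersective for $\P$ in each of the following cases.
\begin{enumerate}
\item $k=1$, and for each $\epsilon>0$ we eventually have $\E\cos(2\pi h_1\xi)\ge-\epsilon$ for all $\xi\in\R$.
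\item The family is Gowers controlled.
\item There are fixed, distinct, nonzero linear forms $L_1,\dots,L_k:\Z^d\to\Z$ such that $h_j=L_j(r)$. Here $r$ is a random point in a translate of $[H]^d$, with $H=H(w,N)\le N$, and $\max_a\Pr(r=a)\le H^{-d+o(1)}$ as $N\to\infty$.
\end{enumerate}
\end{Maintheorem}

In cases (1) and (2) the set of shifts may have only $(\log N)^{C(N)}$ elements, with $C(N)\to\infty$ arbitrarily slowly. Case (2) uses Gowers control as a black box, so its proof does not have to be repeated with sieve weights.

Case (3) includes progressions $x,x+r,\dots,x+kr$ with $r$ in a set of density $N^{-o(1)}$. It assumes nothing about the reason for recurrence. This matters even for $k=1$, since there are intersective sets that are not van der Corput sets \cite{Bou}.

When the controlling norm is global, we also obtain the Hardy--Littlewood asymptotic for almost all shifts in the family. Put $\Lambda_{W,b}(x)=\frac{\phi(W)}{W}\log(Wx+b)1_\P(Wx+b)$.

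\begin{Maintheorem}\label{thm:HL}
Consider a spread family and $s\in\N$. Suppose that for each $\epsilon>0$ there is $\delta>0$ such that eventually $\E|I_h(g_0,\dots,g_k)|\le\epsilon$ whenever $|g_0|,\dots,|g_k|\le1$ and $\min_j\|g_j\|_{U^s(\Z_N)}\le\delta$. Then for each $\epsilon>0$ we eventually have
\[
\E\,\Big|\frac1N\sum_{x\le N/2}\ \prod_{j=0}^k\Lambda_{W,b_j}(x+h_j)-\frac12\Big|\le\epsilon
\]
for all $b_0,\dots,b_k\in[W]$ coprime to $W$.
\end{Maintheorem}

\subsection{Arbitrary ambient sets}

Our last result shows that intersectivity alone does not transfer to any set of zero Banach density. Write $d^*$ for upper Banach density, and recall that a set is \emph{thick} if it contains arbitrarily long intervals.

\begin{Maintheorem}\label{thm:ambient}
For an infinite set $E\subset\N$, the following are equivalent.
\begin{enumerate}
\item Every intersective set is $E$-intersective.
\item Every thick set is $E$-intersective.
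\item Every $A\subset E$ with $\overline d_E(A)>0$ has $d^*(A)>0$.
\end{enumerate}
\end{Maintheorem}

By \cite[Proposition 5.2]{BGLL}, condition (1) says that the two notions of intersectivity coincide. Taking $d^*(E)=0$, we obtain a negative answer to \cite[Question 7.5]{BGLL} and a positive answer to \cite[Question 7.6]{BGLL}.

\subsection{The method and its sources}

The main new ingredient is Lemma \ref{lem:fold}. For an arbitrary random vector $h$, it bounds $\E|I_h(u,f_1,\dots,f_k)|$ by a correlation in which $f_1,\dots,f_k$ no longer appear. The usual argument makes changes of variable inside the parameter of the pattern. We instead translate by coordinates of independent copies of $h$, which uses only the commutativity of addition.

When the shifts $h_j-h_0$ are independent of one another, such a bound follows from the box norm inequality. An ergodic relative of that case is Parreau's theorem \cite{Par} that the factor generated by a weak limit of powers is disjoint from all mixing systems. Iterated Cauchy--Schwarz arguments have been organized by reflections and diagrams in other settings by Conlon and Lee \cite{CL} and by Manners \cite{Man}.

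Several other ingredients are established ones. The sieve weights are those of Goldston and Y\i ld\i r\i m, in the form of \cite[Appendix D]{GT10}. Dense models originate in \cite{Green,GT08,TZ08}, and their construction by duality is due to Gowers \cite{Gow} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. The fact that dual functions are essentially bounded underlies the densification method of Conlon, Fox and Zhao \cite{CFZ}. Our treatment of products of dual functions by a common shift adapts an argument of Tao and Ziegler \cite{TZ08,TZ15}.

\medskip

\textbf{Outline of the paper.} Section \ref{sec:gvn} contains the generalized von Neumann theorem, and Section \ref{sec:majorants} constructs majorants for the primes. Theorems \ref{thm:model} and \ref{thm:vdc} are proved in Sections \ref{sec:model} and \ref{sec:vdc}, Theorems \ref{thm:transfer} and \ref{thm:HL} in Section \ref{sec:multiple}, and Theorem \ref{thm:ambient} in Section \ref{sec:ambient}. Section \ref{sec:open} states what remains open. Appendix \ref{sec:sieve} contains the sieve calculation.

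\section{A generalized von Neumann theorem for arbitrary shifts}\label{sec:gvn}

\subsection{Preliminaries}

Functions on $\Z_N$ are real valued. The average $\E_x$, the inner product $\ip{\cdot}{\cdot}$ and the norms $\|\cdot\|_p$ refer to the uniform probability measure on $\Z_N$. The symbol $\E$ without a subscript is the expectation over the random shifts. Implied constants, and the exponent $c>0$ in expressions $\eta^c$, may depend on the number of shifts and may change from line to line.

\begin{definition}
Let $K\in\N$, $0<\eta\le1$ and $\tau:\Z_N\to[0,\infty)$. A function $\nu:\Z_N\to[0,\infty)$ is \emph{$(K,\eta,\tau)$-pseudorandom} if
\[
\Big|\E_x\prod_{i=1}^m\nu(x+t_i)-1\Big|\le\eta+\sum_{i\ne j}\tau(t_i-t_j)
\]
for all $m\le K$ and all $t_1,\dots,t_m\in\Z_N$, distinct or not. A random vector $h\in\Z_N^{k+1}$ is \emph{diffuse} (with respect to $\eta$ and $\tau$) if
\[
\E\,\tau(h_i-h_j+a)\le\eta\qquad\text{for all }i\ne j\text{ and }a\in\Z_N.
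\]
\end{definition}

Fix a random vector $h\in\Z_N^{k+1}$. A \emph{diagram} consists of a finite set $V$, a set $\Omega\subset\{0,\dots,k\}^V$ of \emph{words}, and a function $\phi_\omega:\Z_N\to\R$ carried by each word $\omega\in\Omega$. Take independent copies $h^v$ of $h$, for $v\in V$. The \emph{value} of the diagram is
\[
\E\,\Big|\E_x\prod_{\omega\in\Omega}\phi_\omega(x+t_\omega)\Big|,\qquad\text{where }t_\omega=\sum_{v\in V}h^v_{\omega_v}.
\]
Two distinct words $\omega,\omega'$ have different letters $i,j$ at some position $v$. Hence
\begin{equation}\label{eq:words}
t_\omega-t_{\omega'}=h_i^v-h_j^v+Y,\qquad\text{with }i\ne j\text{ and }Y\text{ independent of }h^v.
\end{equation}
We write $n_k=2^k-1$ and $K_k=(k+1)2^{n_k}$.

\subsection{The folding lemma}

\begin{lemma}\label{lem:fold}
Let $h\in\Z_N^{k+1}$ be any random vector, and let $u,\rho,f_1,\dots,f_k$ be functions with $|f_j|\le\rho$. Let $B\ge1$, and suppose that every diagram with at most $K_k$ words, all carrying $\rho$, has value at most $B$. Then
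\[
\E|I_h(u,f_1,\dots,f_k)|\le B\,\cI^{2^{-n_k}},
\]
where $\cI$ is the value of a diagram with at most $K_k$ words, each carrying $u$ or $\rho$, and at least one carrying $u$.
\end{lemma}

\begin{proof}
We first describe one step. Given a diagram, a position $v\in V$ and a letter $j$, let $\Omega_0=\{\omega\in\Omega:\omega_v=j\}$. Suppose that $|\phi_\omega|\le\rho$ for all $\omega\in\Omega_0$. The \emph{fold at $(v,j)$} is the following diagram. Replace $v$ by two positions $v',v''$, and leave the letters at all other positions unchanged.
\begin{itemize}
\item A word $\omega\in\Omega_0$ gives one word, with letters $(j,j)$ at $(v',v'')$. It carries $\rho$.
\item A word $\omega\notin\Omega_0$ gives two words, with letters $(\omega_v,j)$ and $(j,\omega_v)$ at $(v',v'')$. Both carry $\phi_\omega$.
\end{itemize}
The new words are distinct, and there are at most $2|\Omega|$ of them.

\smallskip
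\noindent\textbf{Claim:} If $|\Omega|\le K_k$, then the values $\cI_1$ of the diagram and $\cI_2$ of its fold satisfy $\cI_1^2\le B\cI_2$.
\smallskip

Let $\theta$ be the sign of the average over $x$ in the definition of $\cI_1$. Let $\E'$ denote expectation over all the copies of $h$ other than $h^v$. Replacing $x$ by $x-h_j^v$, we get $\cI_1=\E'\E_x\,\Phi\Psi$, where
\[
\Phi=\prod_{\omega\in\Omega_0}\phi_\omega(x+t_\omega-h_j^v),\qquad
\Psi=\E_{h^v}\,\theta\prod_{\omega\notin\Omega_0}\phi_\omega(x+t_\omega-h_j^v).
\]
Here we used that $\Phi$ does not depend on $h^v$. Let $\Phi^+$ be the product obtained from $\Phi$ by replacing each $\phi_\omega$ with $\rho$. By the Cauchy--Schwarz inequality,
\[
\cI_1^2\le(\E'\E_x\Phi^+)(\E'\E_x\Phi^+\Psi^2)\le B\,\E'\E_x\Phi^+\Psi^2.
\]
Expand $\Psi^2$ using two independent copies $h^{v'},h^{v''}$, and replace $x$ by $x+h_j^{v'}+h_j^{v''}$. The contribution of the two new positions to the shift is then $h_j^{v'}+h_j^{v''}$ for a word in $\Omega_0$. For the two copies of any other word $\omega$ it is $h_{\omega_v}^{v'}+h_j^{v''}$ and $h_j^{v'}+h_{\omega_v}^{v''}$. The signs do not depend on $x$, so the triangle inequality gives the claim.

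Now start with a single position and the words $0,1,\dots,k$, carrying $u,f_1,\dots,f_k$. This diagram has value $\E|I_h(u,f_1,\dots,f_k)|$. We perform rounds $j=1,\dots,k$. In round $j$ we fold at $(v,j)$ once for each of the $2^{j-1}$ positions $v$ present at the start of the round. There are $n_k$ folds in all, so there are never more than $K_k$ words.

Regard $u,\rho,f_1,\dots,f_k$ as distinct labels. At the start of round $j$, a word carrying $u$ has only letters smaller than $j$. During the round, its descendants acquire the letter $j$ only at newly created positions. So a word carrying $u$ never belongs to $\Omega_0$. This shows that every fold is permitted and that the final diagram has a word carrying $u$.

A word carrying $f_i$ always contains the letter $i$, since both of its descendants under a fold keep all its letters. In particular, at the start of round $i$ it has the letter $i$ at some position $v$. Its descendants keep this letter at $v$ until the fold at $(v,i)$, after which they all carry $\rho$. Thus no word carries $f_i$ after round $i$. The lemma follows by applying the claim $n_k$ times.
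\end{proof}

For example, if $k=2$, the first round produces the words $01$ and $10$ carrying $u$, the word $11$ carrying $\rho$, and the words $21$ and $12$ carrying $f_2$. The two folds of the second round remove $f_2$.

\begin{proposition}\label{prop:gvn}
Let $\nu$ be $(K_k,\eta,\tau)$-pseudorandom, let $h\in\Z_N^{k+1}$ be diffuse, and let $|f_j|\le\nu+1$. Then
\[
\E|I_h(\nu-1,f_1,\dots,f_k)|\ll\eta^{c}.
\]
\end{proposition}

\begin{proof}
Consider a diagram with at most $K_k$ words, each carrying $\nu+1$ or $\nu-1$, and expand the product. The average over $x$ of each resulting product of shifts of $\nu$ differs from $1$ by at most $\eta+\sum_{\omega\ne\omega'}\tau(t_\omega-t_{\omega'})$. By \eqref{eq:words}, this quantity has expectation $O(\eta)$. So the value of the diagram is $O(1)$. If some word carries $\nu-1$, the main terms cancel and the value is $O(\eta)$. Apply Lemma \ref{lem:fold} with $u=\nu-1$ and $\rho=\nu+1$.
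\end{proof}

\subsection{Dual functions}

Fix $\nu,\eta,\tau$. A \emph{dual function of length $l$} is a function
\[
D(x)=\E\,\theta\prod_{j=1}^lf_j(x+h_j-h_0),
\]
where $h\in\Z_N^{l+1}$ is diffuse, $|f_j|\le\nu+1$, and $\theta\in[-1,1]$ is a random variable that may depend on $h$. Let $\cD_k$ be the closed convex hull of the dual functions of lengths $1,\dots,k$. It is a compact symmetric set.

If $h$ and $h'$ are independent and diffuse, then
\[
(0,\ h_1-h_0,\dots,h_l-h_0,\ h'_1-h'_0,\dots,h'_{l'}-h'_0)
\]
is diffuse. For a difference involving both vectors, this follows by conditioning on one of them. Hence the product of dual functions of lengths $l$ and $l'$ is a dual function of length $l+l'$.

\begin{lemma}\label{lem:dual}
Let $\nu$ be $(K_{2k},\eta,\tau)$-pseudorandom, and let $D\in\cD_k$. Then
\begin{align}
|\ip{\nu-1}{D^2}|&\ll\eta^c,\label{eq:dual-a}\\
\|\max(|D|-2^k,0)\|_2&\ll\eta^c,\label{eq:dual-b}\\
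|\ip fD|&\le3\|D\|_2+O(\eta^c)\qquad\text{whenever }|f|\le\nu+1.\label{eq:dual-c}
\end{align}
\end{lemma}

\begin{proof}
We have $D^2\in\cD_{2k}$, so \eqref{eq:dual-a} follows from Proposition \ref{prop:gvn}.

By convexity, it suffices to prove \eqref{eq:dual-b} for a dual function of length $l\le k$. Then $|D|\le D^+$, where $D^+(x)=\E\prod_{j=1}^l(\nu+1)(x+h_j-h_0)$. Pseudorandomness gives $\E_xD^+=2^l+O(\eta)$ and $\E_x(D^+)^2=4^l+O(\eta)$. Thus $\|D^+-2^l\|_2^2\ll\eta$.

Finally, the Cauchy--Schwarz inequality and \eqref{eq:dual-a} give
\[
\ip fD^2\le\ip{\nu+1}1\ip{\nu+1}{D^2}\le3\big(2\|D\|_2^2+O(\eta^c)\big).\qedhere
\]
\end{proof}

\section{Majorants for the primes}\label{sec:majorants}

We use a weight that sieves only by the primes in $(y,R]$. The following lemma is proved in Appendix \ref{sec:sieve}.

\begin{lemma}\label{lem:sieve}
If $y$ and $\log R/\log y$ are sufficiently large, there is a nonnegative function $\beta_{y,R}(n)=\sum_{d\mid n}\lambda_d$ on $\Z$ with the following properties.
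\begin{enumerate}
\item The coefficients are supported on integers $d\le R^2$ all of whose prime factors lie in $(y,R]$, and $\sum_d|\lambda_d|\ll R^2\log R$.
\item For primes $p>R$ we have $\beta_{y,R}(p)\ge c_0\log R/\log y$, where $c_0>0$ is absolute.
\item For each $K$ there is $C_0$ such that the following holds if $y\ge C_0$ and $R\ge y^{C_0}$. Let $m\le K$, let $a_1,\dots,a_m\in\Z$, and let $Q\in\N$ have no prime factor exceeding $y$. Then the mean value $\fS$ of the periodic function $x\mapsto\prod_i\beta_{y,R}(Qx+a_i)$ is at most $(\log R)^{C_0}$. If the $a_i$ are distinct, then
\[
|\fS-1|\ll_K\frac1y+\sum_{i<j}\ \sum_{p>y,\ p\mid a_i-a_j}\frac{(\log p)^{C_0}}p.
\]
\end{enumerate}
\end{lemma}

We make two observations about the use of this lemma. First, an integer $a$ with $0<|a|\le N^2$ has $O(\log N)$ prime factors, so
\begin{equation}\label{eq:tail}
\sum_{p>Y,\ p\mid a}\frac{(\log p)^{C_0}}p\ll_K Y^{-3/4}\log N.
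\end{equation}

Second, let $F:\Z\to\R$ be a linear combination of indicator functions of residue classes, and suppose that the absolute values of the coefficients sum to at most $N^{1/(3K)}$. Restrict $F$ to $[N]$ and view it as a function on $\Z_N$. Given $t_1,\dots,t_m\in\Z_N$ with $m\le K$, split $[N]$ into at most $m+1$ intervals, on each of which the representative of $x+t_i$ in $[N]$ is $x+t_i'$ for fixed integers $t_i'$. Summing over each interval gives the following.
\begin{itemize}
\item[($*$)] Up to $O_K(N^{-1/2})$, the average $\E_{x\in\Z_N}\prod_iF(x+t_i)$ is a convex combination of mean values over $x\in\Z$ of products $\prod_iF(x+t_i')$, where $t_i'\equiv t_i\pmod N$ and $|t_i'-t_j'|<N$.
\end{itemize}

\begin{proposition}\label{prop:majorant}
Let $K,k\in\N$. There are $C,c_1>0$ with the following properties.
\begin{enumerate}
\item For large $N$ there is a $(K,\eta,\tau)$-pseudorandom function $\nu$ on $\Z_N$, with $\eta=(\log N)^{-1/3}$ and $\tau=(\log N)^C1_{\{0\}}$, such that $\nu(p)\ge c_1\log N/\log\log N$ for all primes $\sqrt N<p\le N$.
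\item Eventually, for any $b_0,\dots,b_k\in[W]$, there is a $(K,\eta,\tau)$-pseudorandom function $\nu$ on $\Z_N$ with $\eta=C/\log w$, where $\tau$ is such that every $(C,w,N)$-spread vector is diffuse. Moreover, $\nu(x)\ge c_1\log N/\log w$ whenever $\sqrt N<x\le N$ and some $Wx+b_j$ is prime.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=N^{1/(20K)}$. For (1), take $\nu=\beta_{y,R}$ with $y=(\log N)^2$. The assertion follows from Lemma \ref{lem:sieve}, \eqref{eq:tail} and ($*$).

For (2), take $\nu(x)=\frac1{k+1}\sum_j\beta_{w,R}(Wx+b_j)$. Put
\[
\tau(t)=(\log N)^{C_0+1}1_{t=0}+C_1\sum_{\substack{t'\equiv t\ (N)\\|t'|<N}}\ \sum_{j,j'}\ \sum_{\substack{w<p\le(\log N)^2\\p\mid Wt'+b_j-b_{j'}}}\frac{(\log p)^{C_0}}p,
\]
where $C_1$ is large in terms of $K$. If $t'\ne0$, then $Wt'+b_j-b_{j'}\ne0$. So pseudorandomness follows as before, with \eqref{eq:tail} used for the primes $p>(\log N)^2$.

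Let $h$ be $(C,w,N)$-spread and $0\le a<N$. For $t=h_i-h_{i'}+a$, the integers $t'$ above have the form $h_i-h_{i'}+a+lN$ with $|l|\le2$. For fixed $l,j,j'$, the divisibility condition places $h_i-h_{i'}$ in one residue class modulo $p$. If $C\ge C_0+2$, it follows that
\[
\E\,\tau(h_i-h_{i'}+a)\ll_{K,k}\frac1{\log N}+\sum_{p>w}\frac1{p\log p}\ll\frac1{\log w}.
\]
Thus $h$ is diffuse when $C$ is large enough.
\end{proof}

The constant $c_1$ tends to zero as $K$ grows. For case (3) of Theorem \ref{thm:transfer} we need a majorant with a fixed constant that is close to a function which is pseudorandom to a much higher order.

\begin{proposition}\label{prop:twolevel}
For each $K$ there is $c_1>0$ such that, for every $K'\ge K$, there are $C,\kappa>0$ with the following property. Eventually, for any $b\in[W]$, there are functions $\nu,\nu_1,\tau$ on $\Z_N$ such that, with $\eta=C/\log w$:
\begin{enumerate}
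\item $\nu$ is $(K,\eta,\tau)$-pseudorandom, $\nu_1$ is $(K',\eta,\tau)$-pseudorandom, and every $(C,w,N)$-spread vector is diffuse;
\item $\nu(x)\ge c_1\log N/\log w$ whenever $\sqrt N<x\le N$ and $Wx+b$ is prime;
\item for $1\le m\le K$, the quantity $|\E_x\prod_{i=1}^m(\nu-\nu_1)(x+t_i)|$ is at most $(\log N)^C$, and it is at most $N^{-\kappa/4}$ if the $t_i$ are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=N^{1/(20K)}$ and $z=N^\kappa$, where $\kappa\le1/(20K')$ is small enough for Lemma \ref{lem:sieve}(3) to apply to $\beta_{z,R}$ with the parameter $K$. Put
\[
\nu_1(x)=\beta_{w,z}(Wx+b),\qquad\nu_2(x)=\beta_{z,R}(Wx+b),\qquad\nu=\nu_1\nu_2.
\]
If $Wx+b>R$ is prime, then $\nu(x)\ge c_0^2\log R/\log w$. This gives (2) with $c_1=c_0^2/(20K)$.

The functions $\nu_1$ and $\nu_2$ have coprime periods on $\Z$. So the mean value of a product of shifts of $\nu$ factors as $\fS_1\fS_2$, where $\fS_i$ is the corresponding mean value for $\nu_i$. Both factors are $(\log N)^{O(1)}$. For at most $K$ distinct shifts lying within $N$ of one another, \eqref{eq:tail} gives $\fS_2=1+O(z^{-1/2})$, and so $\fS_1\fS_2=\fS_1+O(z^{-1/3})$. Now (1) follows as in Proposition \ref{prop:majorant}(2).

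Similarly, the mean value of a product of shifts of $\nu-\nu_1=\nu_1(\nu_2-1)$ is $\fS_1$ times the corresponding mean value for $\nu_2-1$. On expanding, we see that the latter is $(\log N)^{O(1)}$ in general and $O(z^{-1/2})$ for distinct shifts. By ($*$), this gives (3).
\end{proof}

\section{Bounded models and proof of Theorem \ref{thm:model}}\label{sec:model}

Theorem \ref{thm:model} follows from a statement about arbitrary pseudorandom majorants. We begin with a single function.

\begin{lemma}\label{lem:oneslot}
Let $\nu$ be $(K_{2k},\eta,\tau)$-pseudorandom, $|f|\le\nu+1$ and $B\ge1$. There is a function $g$ with $|g|\le B$ such that
\[
|\ip{f-g}D|\ll B^{-1}+\eta^c\qquad\text{for all }D\in\cD_k.
\]
\end{lemma}

\begin{proof}
By the minimax theorem and \eqref{eq:dual-c},
\[
\min_{\|G\|_2\le3}\ \max_{D\in\cD_k}\ip{f-G}D=\max_{D\in\cD_k}\big(\ip fD-3\|D\|_2\big)\ll\eta^c.
\]
Take a minimizer $G$, and put $g=G1_{|G|\le B}$. Then $\|G-g\|_1\le9/B$ and $\|G-g\|_2\le3$. By \eqref{eq:dual-b}, we have $|\ip{G-g}D|\le9\cdot2^k/B+O(\eta^c)$ for all $D\in\cD_k$.
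\end{proof}

\begin{proposition}\label{prop:model}
Let $\nu$ be $(K_{2k},\eta,\tau)$-pseudorandom, $|f_0|,\dots,|f_k|\le\nu+1$ and $0<\epsilon\le1$. There are functions $g_j$ with $|g_j|\le\epsilon^{-2^j}$ such that
\[
\E\big|I_h(f_0,\dots,f_k)-I_h(g_0,\dots,g_i,f_{i+1},\dots,f_k)\big|\ll\epsilon+\epsilon^{-2^k}\eta^c
\]
for every diffuse $h\in\Z_N^{k+1}$ and every $0\le i\le k$.
\end{proposition}

\begin{proof}
Obtain $g_j$ from Lemma \ref{lem:oneslot} with $B_j=\epsilon^{-2^j}$. Choosing $\theta$ to be a suitable sign, we can write
\[
\E|I_h(g_0,\dots,g_{j-1},f_j-g_j,f_{j+1},\dots,f_k)|=B_0\cdots B_{j-1}\ip{f_j-g_j}D
\]
with $D\in\cD_k$. Since $B_0\cdots B_{j-1}=\epsilon B_j$, this is $O(\epsilon+\epsilon^{-2^k}\eta^c)$. Sum over $j\le i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Take $\nu$ from Proposition \ref{prop:majorant}(1) with $K=K_{2k}$, and write $\tau=(\log N)^{C'}1_{\{0\}}$ and $L=\log\log N$. Removing the primes up to $\sqrt N$ changes each $I_h$ by $O(N^{-1/3})$. After this removal, $f_j/L^2\le\nu$.

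Apply Proposition \ref{prop:model} to the functions $f_j/L^2$, with $\epsilon L^{-2k-3}$ in place of $\epsilon$, and multiply the resulting models by $L^2$. If $C$ and $N$ are large, we obtain functions $|g_j|\le(L/\epsilon)^C$ such that
\begin{equation}\label{eq:avg}
\E|I_h(f_0,\dots,f_k)-I_h(g_0,\dots,g_k)|\le\epsilon\qquad\text{for every diffuse }h.
\end{equation}

Call $h\in\Z_N^{k+1}$ \emph{bad} if $|I_h(f_0,\dots,f_k)-I_h(g_0,\dots,g_k)|>\epsilon$. Let $X$ be a maximal set of bad vectors on which each map $h\mapsto h_i-h_j$ with $i\ne j$ is injective. If $|X|\ge(\log N)^{C'+1}$, then a uniformly random element of $X$ is diffuse, contrary to \eqref{eq:avg}. Hence the set
\[
Z=\{h_i-h_j:h\in X,\ i\ne j\}
\]
has at most $(k+1)^2(\log N)^{C'+1}$ elements. By maximality, every bad vector has one of its differences in $Z$.
\end{proof}

\begin{remark}\label{rem:loglog}
Let $k=1$ and $A_0=A_1=\P\cap[N]$, and let $Q$ be the largest primorial not exceeding $\sqrt N$. The primes not dividing $Q$ occupy $\phi(Q)$ classes modulo $Q$. By the Cauchy--Schwarz inequality, the average of $I_{(0,r)}(f_0,f_1)$ over the multiples $r$ of $Q$ with $|r|<N$ is therefore $\gg Q/\phi(Q)\gg\log\log N$. The elements of $Z$ contribute $o(1)$ to this average. So any models as in Theorem \ref{thm:model} satisfy $\|g_0\|_\infty\|g_1\|_\infty\gg\log\log N$.
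\end{remark}

\section{Van der Corput sets and proof of Theorem \ref{thm:vdc}}\label{sec:vdc}

The next proposition says that, in the usual spectral lower bound, a function dominated by $\nu$ behaves as though it were bounded.

\begin{proposition}\label{prop:spectral}
Let $\nu$ be $(K_2,\eta,\tau)$-pseudorandom, $0\le f\le\nu$ and $a=\E_xf(x)$. Let $n\ge2$ be an integer. Suppose that $(0,r)$ is diffuse and that $\E\cos(2\pi r\xi/N)\ge-n^{-2}$ for all $\xi\in\Z_N$. Then
\[
\E\,I_{(0,r)}(f,f)\ge\frac34a^2-\frac{2a}{n^2}-O(6^n\eta^c).
\]
\end{proposition}

\begin{proof}
Multiplying $r$ by an independent random sign, we may assume that $r$ is symmetric. The operator $Tg(x)=\E\,g(x+r)$ is then self-adjoint, with spectrum in $[-n^{-2},1]$. Let $\sigma$ be the spectral measure of $f$, so that $\int P\,d\sigma=\ip f{P(T)f}$ for polynomials $P$. Since $T1=1$, we have $\sigma(\{1\})\ge a^2$. We must bound $\int t\,d\sigma(t)$ from below.

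For $j\ge1$, a sum $r'$ of $j$ independent copies of $r$ gives a diffuse vector $(0,r')$. Hence $T^jf\in\cD_1$. Let $P$ be a polynomial with $P(0)=0$ whose coefficients have absolute values summing to at most $B$. Then $F=P(T)f$ belongs to $B\cD_1$. Since $\ip fF^2\le a\ip\nu{F^2}$, we deduce from \eqref{eq:dual-a} that
\begin{equation}\label{eq:selfbound}
\Big(\int P\,d\sigma\Big)^2\le a\int P^2\,d\sigma+O(B^2\eta^c).
\end{equation}

We choose $P(t)=(1-T_n(1-2t))/(2n^2)$, where $T_n$ is the Chebyshev polynomial. The coefficients of $T_n(1-2t)$ alternate in sign and $T_n(3)\le6^n$, so we may take $B=6^n$. We have
\[
P(\sin^2\varphi)=\frac{\sin^2n\varphi}{n^2},\qquad P(-\sinh^2\varphi)=-\frac{\sinh^2n\varphi}{n^2}.
\]
It follows that $P(1)\le1/4$, and that $P(t)\le t$ and $|P(t)|\le2n^{-2}$ for $t\in[-n^{-2},1]$.

Put $X=\int P^2\,d\sigma$. Applying \eqref{eq:selfbound} to $P^2$ gives $X^2\le4an^{-4}X+O(B^4\eta^c)$, and so $X\le4an^{-4}+O(B^2\eta^c)$. Applying \eqref{eq:selfbound} to $P$ now gives $|\int P\,d\sigma|\le2an^{-2}+O(B\eta^c)$. Finally,
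\[
\int t\,d\sigma(t)\ge\int P\,d\sigma+(1-P(1))\,\sigma(\{1\}),
\]
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vdc}]
We work in $\Z_{2N}$. Take $\nu$ from Proposition \ref{prop:majorant}(1) with $K=K_2$, and write $\tau=(\log2N)^{C'}1_{\{0\}}$. A constant multiple $f$ of the indicator function of $A\cap(\sqrt{2N},N]$ satisfies $0\le f\le\nu$ and has mean $a\gg\delta/\log\log N$. Let $n=\lceil\sqrt{8/a}\,\rceil$. Then $n^{-2}\gg\delta/\log\log N$ and $6^n\eta^c=o(a^2)$.

Let $S=[N]\setminus(A-A)$ and $M=\lceil2(\log2N)^{C'+1}\rceil$. It suffices to find $Z$ with $|Z|\le M^2$ and $\gamma(S\setminus Z)\ge n^{-2}$. Suppose that there is no such set. We can then choose probability measures $\mu_1,\dots,\mu_M$ on $S$ in turn, each satisfying \eqref{eq:vdc} with $\gamma=n^{-2}$, so that $\mu_i$ vanishes on
\[
\{r:\mu_j(r)>1/M\text{ for some }j<i\}.
\]
Each integer has mass greater than $1/M$ for at most one $\mu_i$. So the average of these measures gives mass at most $2/M$ to each point.

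Let $r$ be distributed according to this average. Then $(0,r)$ is diffuse, and Proposition \ref{prop:spectral} gives $\E\,I_{(0,r)}(f,f)\ge a^2/2-o(a^2)>0$. But $I_{(0,r)}(f,f)=0$ for every $r\in S$, a contradiction.

For the last assertion of the theorem, suppose that $\overline d_\P(A)>0$ and $R\cap(A-A)=\varnothing$. Apply the first assertion to $A\cap[N]$ for suitable large $N$, and use that $\gamma(S')\ge\gamma(S'')$ whenever $S'\subset S''$.
\end{proof}

\section{Multiple recurrence and proofs of Theorems \ref{thm:transfer} and \ref{thm:HL}}\label{sec:multiple}

\subsection{Preliminaries}

Given a random vector $h\in\Z_N^{k+1}$ and a random variable $\theta\in[-1,1]$, put
\[
\cA(f_0,\dots,f_k)=\E\,\theta\,I_h(f_0,\dots,f_k).
\]
A \emph{bounded dual} of $\cA$ in position $i$ is a function $D(x)=\E\,\theta\prod_{j\ne i}g_j(x+h_j-h_i)$ with $|g_j|\le1$.

\begin{lemma}\label{lem:counting}
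Let $\nu$ be $(K_{2k},\eta,\tau)$-pseudorandom, $h$ diffuse, $|f_j|\le\nu+1$ and $0<\epsilon\le1$. Suppose that, for some $i$, we have $|\ip{f_i}D|\le\epsilon^{2^k}$ for all bounded duals $D$ in position $i$. Then $|\cA(f_0,\dots,f_k)|\ll\epsilon+\epsilon^{-2^k}\eta^c$.
\end{lemma}

\begin{proof}
By symmetry, assume $i=k$. Use Proposition \ref{prop:model} to replace $f_0,\dots,f_{k-1}$ by $g_0,\dots,g_{k-1}$. The product of the bounds for these functions is $\epsilon^{1-2^k}$, so $|\cA(g_0,\dots,g_{k-1},f_k)|\le\epsilon$.
\end{proof}

We also use the dense model theorem of \cite{Gow,RTTV}, in the form stated in \cite{TZ15}.

\begin{lemma}\label{lem:densemodel}
For every $\epsilon>0$ there are $m\in\N$ and $\epsilon'>0$ with the following property. Let $\cF$ be a set of functions $\Z_N\to[-1,1]$, and let $\nu\ge0$ satisfy $|\ip{\nu-1}{F_1\cdots F_l}|\le\epsilon'$ for all $0\le l\le m$ and $F_1,\dots,F_l\in\cF$. Then for every $0\le f\le\nu$ there is $g:\Z_N\to[0,1]$ such that $|\ip{f-g}F|\le\epsilon$ for all $F\in\cF$.
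\end{lemma}

All cases of Theorem \ref{thm:transfer} begin with the same reduction. Let $A\subset\P$ have $\overline d_\P(A)=\delta_0>0$, and fix $w$. There are arbitrarily large $X$ with $|A\cap[X]|\ge\delta_0X/(2\log X)$. For such an $X$, put $N=2\lceil X/W\rceil$. By the pigeonhole principle, there is $b\in[W]$ for which
\[
A'=\{x:\sqrt N<x\le N/2,\ Wx+b\in A\}
\]
has at least $\frac{\delta_0}5\frac W{\phi(W)}\frac N{\log N}$ elements. Let $\nu$ and $c_1$ come from Proposition \ref{prop:majorant}(2) or Proposition \ref{prop:twolevel}, and put
\begin{equation}\label{eq:f}
f=c_1\frac{\log N}{\log w}1_{A'}.
\end{equation}
Then $0\le f\le\nu$. By Mertens' theorem, $\E_xf(x)\ge\alpha$, where $\alpha>0$ depends only on $c_1$ and $\delta_0$.

It suffices to show that $\E\,I_h(f,\dots,f)>0$ for some such $w$ and $N$. Indeed, there is no wraparound, since $x\le N/2$ and $h_j\le N/2$. So we obtain $Wx+b+Wh_j\in A$ for $0\le j\le k$, with $(Wh_1,\dots,Wh_k)\in S$. Note that $h$ is eventually diffuse and that $\eta\to0$ as $w\to\infty$.

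\begin{proof}[Proof of Theorem \ref{thm:transfer}(1)]
Use Proposition \ref{prop:majorant}(2) with $K=K_2$, and apply Proposition \ref{prop:spectral} with $n=\lceil\sqrt{8/\alpha}\,\rceil$. Eventually $\E\,I_h(f,f)\ge\alpha^2/2-O(6^n\eta^c)>0$.
\end{proof}

\subsection{Gowers controlled families}

Fix $s,q,H$. Let $\cG$ be the closed convex hull of the functions
\[
\psi(x)=\E_{t\in[H]^s}\,\vartheta(t)\prod_{\omega\in\{0,1\}^s\setminus\{0\}}g_\omega(x+q\,\omega\cdot t),\qquad|\vartheta|,|g_\omega|\le1,
\]
and put $\|f\|_\cG=\max_{\psi\in\cG}\ip f\psi$. The set $\cG$ is symmetric and contains $1$. Fixing $t'$ in the definition of the local Gowers norm shows that
\begin{equation}\label{eq:G-norm}
\|g\|_{s,q,H}^{2^s}\le\|g\|_\cG\qquad\text{if }|g|\le1.
\end{equation}
We also have
\begin{equation}\label{eq:G-prod}
\psi_1\cdots\psi_l\in2^{sl}\cG\qquad\text{for }\psi_1,\dots,\psi_l\in\cG.
\end{equation}
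To see this, extend $\vartheta$ by zero. For every $t\in[H]^s$, a function $\psi$ as above can be written as
\[
\psi(x)=H^{-s}\sum_{n\in(-H,H)^s\cap\Z^s}\vartheta(n+t)\prod_{\omega\ne0}g_\omega(x+q\,\omega\cdot n+q\,\omega\cdot t).
\]
Multiply $l$ such identities with the same $t$, and average over $t$. Each of the at most $(2H)^{sl}$ choices of the vectors $n$ contributes $H^{-sl}$ times an element of $\cG$. This proves \eqref{eq:G-prod}.

Let $k'=\max(k,2^s-1)$. Suppose that $(0,qt_1)$ is diffuse, where $t_1$ is uniform in $[H]$. Conditioning on all but one coordinate of $t$ shows that $(q\,\omega\cdot t)_{\omega\in\{0,1\}^s}$ is diffuse. Hence $\cG\subset\cD_{k'}$.

The next proposition transfers control from bounded functions to unbounded ones.

\begin{proposition}\label{prop:control}
Fix $k$ and $s$. For every $\epsilon>0$ there is $\epsilon_1>0$ such that, for every $\delta>0$, there is $\delta_1>0$ with the following property. Let $\nu$ be $(K_{2k'},\eta,\tau)$-pseudorandom with $\eta\le\delta_1$, and let $h$ and $(0,qt_1)$ be diffuse. Suppose that
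\[
|\cA(g_0,\dots,g_k)|\le\epsilon_1\qquad\text{whenever all }|g_j|\le1\text{ and }\min_j\|g_j\|_{s,q,H}\le\delta.
\]
Then
\[
|\cA(f_0,\dots,f_k)|\le\epsilon\qquad\text{whenever all }|f_j|\le\nu+1\text{ and }\min_j\|f_j\|_\cG\le\delta_1.
\]
\end{proposition}

\begin{proof}
Suppose that $\|f_i\|_\cG\le\delta_1$, and let $D$ be a bounded dual in position $i$. By Lemma \ref{lem:counting}, it suffices to prove $|\ip{f_i}D|\le\epsilon_0$ for a certain $\epsilon_0=\epsilon_0(\epsilon,k)>0$, provided that $\delta_1$ is small.

Put $M=\delta^{-2^s}$. The hypothesis and \eqref{eq:G-norm} give $\ip gD\le\epsilon_1+M\|g\|_\cG$ for all $|g|\le1$. By the minimax theorem,
\[
\min_{\psi\in\cG}\|D-M\psi\|_1=\max_{|g|\le1}\big(\ip gD-M\|g\|_\cG\big)\le\epsilon_1.
\]
Fix a minimizer $\psi$. Choose a polynomial $P$ within $\epsilon_1$ of $t\mapsto\max(-1,\min(1,Mt))$ on $[-1,1]$, and let $F=P(\psi)$. Since $|D|\le1$, we have $\|D-F\|_1\le2\epsilon_1$ and, for $\epsilon_1\le1$, also $|D-F|\le3$. Thus $\|D-F\|_2^2\le6\epsilon_1$.

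By \eqref{eq:G-prod}, we have $F\in M'\cG$ for some $M'\ge1$ depending only on $s,\delta,\epsilon_1$. Hence $D-F\in2M'\cD_{k'}$, and \eqref{eq:dual-c} gives
\[
|\ip{f_i}D|\le|\ip{f_i}F|+|\ip{f_i}{D-F}|\le M'\delta_1+3\sqrt{6\epsilon_1}+O(M'\delta_1^c).
\]
Choose $\epsilon_1$ so that the middle term is at most $\epsilon_0/2$, and then choose $\delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}(2)]
Use Proposition \ref{prop:majorant}(2) with $K=K_{2k'}$, define $f$ by \eqref{eq:f}, and take $\theta=1$. For $p>w$ we have $p\nmid q$, so $\Pr(qt_1\equiv a\bmod p)\le1/p+1/H$. The hypotheses on $q$ and $H$ therefore imply that $(0,qt_1)$ is eventually $(C,w,N)$-spread, and hence diffuse.

By recurrence, there is $\lambda>0$ such that eventually $\cA(g,\dots,g)\ge\lambda$ for all $g:\Z_N\to[0,1]$ of mean at least $\alpha/2$. Apply Proposition \ref{prop:control} with $\epsilon=\lambda/(2k+2)$, taking $\delta$ from the definition of Gowers control. We obtain $\delta_1$, which we may assume is at most $\alpha/2$.

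By \eqref{eq:G-prod} and Proposition \ref{prop:gvn}, we have $|\ip{\nu-1}{\psi_1\cdots\psi_l}|\ll2^{sl}\eta^c$ for $\psi_1,\dots,\psi_l\in\cG$. So Lemma \ref{lem:densemodel} eventually provides $g:\Z_N\to[0,1]$ with $\|f-g\|_\cG\le\delta_1$. In particular, $g$ has mean at least $\alpha/2$. The difference $\cA(f,\dots,f)-\cA(g,\dots,g)$ is a sum of $k+1$ terms, each having $f-g$ as one argument. Proposition \ref{prop:control} now gives $\cA(f,\dots,f)\ge\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
Take $q=1$ and $H=N$. For $\psi$ as in the definition of $\cG$, and with $g_0=F$, the Cauchy--Schwarz and Gowers--Cauchy--Schwarz inequalities give
\[
\ip F\psi^2\le\E_{t\in\Z_N^s}\Big|\E_x\prod_{\omega\in\{0,1\}^s}g_\omega(x+\omega\cdot t)\Big|^2\le\|F\|_{U^{s+1}(\Z_N)}^2.
\]
Thus $\|F\|_\cG\le\|F\|_{U^{s+1}(\Z_N)}$.

Let $J_0=[N/2]$, and let $J_j=[N]$ for $j\ge1$. We use the Gowers uniformity of the primes, which is \cite[Theorem 7.2]{GT10}, made unconditional by \cite{GT12,GTZ}. It implies that, for each $\delta_1>0$, we eventually have
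\[
\|(\Lambda_{W,b}-1)1_{J_j}\|_{U^{s+1}(\Z_N)}\le\delta_1/2\qquad\text{for all }b\in[W]\text{ coprime to }W.
\]
The cited theorem is stated for the Gowers norm of an initial interval. The form above follows from the triangle inequality on cutting $[N]$ into eight nearly equal intervals, each of which is a difference of two initial intervals.

Take $\nu$ from Proposition \ref{prop:majorant}(2) with $K=K_{2k'}$. For a small constant $c_2>0$, the functions $f_j=c_2\Lambda_{W,b_j}1_{J_j\setminus[\sqrt N]}$ and $g_j=c_21_{J_j}$ satisfy $0\le f_j\le\nu$ and $0\le g_j\le1$. Eventually $\|f_j-g_j\|_\cG\le\delta_1$, since removing $[\sqrt N]$ changes $f_j$ by $O(N^{-1/3})$ in $L^1$.

Let $\theta$ be the sign of $I_h(f_0,\dots,f_k)-I_h(g_0,\dots,g_k)$. The hypothesis of the theorem gives the hypothesis of Proposition \ref{prop:control} for every choice of $\theta$. Telescoping as in the previous proof, we find that $\E|I_h(f_0,\dots,f_k)-I_h(g_0,\dots,g_k)|$ is eventually as small as we wish. Divide by $c_2^{k+1}$ and restore the points of $[\sqrt N]$, which contribute $O(N^{-1/3})$.
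\end{proof}

\subsection{Families of density \texorpdfstring{$H^{-o(1)}$}{H\^{}(-o(1))}}

Here we construct a model with values in $[0,1]$ for the bounded duals themselves. We compare $\nu$ with $\nu_1$ using a power saving, and $\nu_1$ with $1$ using correlations of high order.

\begin{proof}[Proof of Theorem \ref{thm:transfer}(3)]
Take $\theta=1$ and $K=K_{k(k+1)}$, so that $K\ge K_{2k}$. This fixes the constant $c_1$ of Proposition \ref{prop:twolevel}, and hence $\alpha$. Let $\lambda$ be as in the proof of case (2). Choose $\epsilon>0$ small in terms of $\alpha,\lambda,k$. Let $m$ and $\epsilon'$ be given by Lemma \ref{lem:densemodel} for the accuracy $\epsilon^{2^k}$. Now apply Proposition \ref{prop:twolevel} with $K'=\max(K,K_{km})$, and define $f$ by \eqref{eq:f}. These choices are not circular, because $c_1$ does not depend on $K'$.

Let $\cF$ be the set of bounded duals of $\cA$ in all positions. It contains $1$. We claim that eventually
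\begin{equation}\label{eq:claim}
|\ip{\nu-1}{F_1\cdots F_m}|\le\epsilon'\qquad\text{for all }F_1,\dots,F_m\in\cF.
\end{equation}
Given this, Lemma \ref{lem:densemodel} provides $g:\Z_N\to[0,1]$ with $|\ip{f-g}F|\le\epsilon^{2^k}$ for all $F\in\cF$. The mean of $g$ is at least $\alpha/2$. By telescoping and Lemma \ref{lem:counting},
\[
\cA(f,\dots,f)\ge\lambda-O(\epsilon+\epsilon^{-2^k}\eta^c),
\]
and this is eventually positive.

It remains to prove \eqref{eq:claim}. The product $F_1\cdots F_m$ is a dual function of length $km$ formed from functions bounded by $1$. Proposition \ref{prop:gvn}, applied to $\nu_1$, shows that eventually $|\ip{\nu_1-1}{F_1\cdots F_m}|\le\epsilon'/2$. We need the same bound for $u=\nu-\nu_1$.

Put $L_0=0$ and $\cL=\{L_j-L_i:i\ne j\}$. This is a set of at most $k(k+1)$ nonzero linear forms. Let $\mu$ be the distribution of $r$, so that $\mu\le MH^{-d}$ with $M=H^{o(1)}$. For each $F_a$ there are functions $|g_{a,L}|\le1$ such that, for every $t\in[H]^d$,
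\[
F_a(x)=\sum_{n\in J}\mu(n+t)\prod_{L\in\cL}g_{a,L}\big(x+L(n)+L(t)\big).
\]
Here $J\subset\Z^d$ is a fixed cube with at most $(2H)^d$ points. Multiplying these identities and averaging over $t$, we obtain
\[
|\ip u{F_1\cdots F_m}|\le(2^dM)^m\max_{|g_L|\le1}\E_{t\in[H]^d}\Big|\E_x\,u(x)\prod_{L\in\cL}g_L(x+L(t))\Big|.
\]

Apply Lemma \ref{lem:fold} with $\rho=1$ to the random vector $(0,(L(t))_{L\in\cL})$. A fixed nonzero linear form in $t$ takes any given value modulo $N$ with probability $O(1/H)$. By \eqref{eq:words}, the shifts in the final diagram are therefore distinct with probability $1-O(1/H)$. Proposition \ref{prop:twolevel}(3) gives
\[
|\ip u{F_1\cdots F_m}|\ll(2^dM)^m\Big(N^{-\kappa/4}+\frac{(\log N)^C}H\Big)^{c}.
\]
Since the family is spread and $r$ takes at most $H^d$ values, eventually $H\ge(\log N)^{2C}$. As $H\le N$, the last factor is at most a fixed negative power of $H$, up to a constant. Since $M=H^{o(1)}$, the right-hand side tends to zero as $N\to\infty$. This proves \eqref{eq:claim}.
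\end{proof}

\section{Arbitrary ambient sets and proof of Theorem \ref{thm:ambient}}\label{sec:ambient}

Theorem \ref{thm:ambient} follows from the next proposition. The construction is related to that of \cite[Proposition 3.1]{BGLL}. Passing to a sparse sequence of scales removes the need for the correlation bounds assumed there.

\begin{proposition}\label{prop:thick}
Let $A\subset E\subset\N$ with $E$ infinite, $\overline d_E(A)>0$ and $d^*(A)=0$. For every $\epsilon>0$ there are $B\subset A$ and a thick set $T$ such that $\overline d_E(B)\ge(1-\epsilon)\overline d_E(A)$ and $T\cap(B-B)=\varnothing$.
\end{proposition}

\begin{proof}
Choose a sequence of integers $N\to\infty$ along which $|A\cap[N]|/|E\cap[N]|\to\overline d_E(A)$. After passing to a subsequence, we may assume that the limit
\[
c_m=\lim_N\frac{|\{a\in A\cap[N]:a+m\in A\}|}{|A\cap[N]|}
\]
exists for each $m\in\N$. Since $d^*(A)=0$, we have
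\[
\sum_{m=M+1}^{M+L}c_m\le\sup_x|A\cap(x,x+L]|=o(L)
\]
as $L\to\infty$, uniformly in $M$. So there are intervals of any given length, arbitrarily far out, on which the sum of the $c_m$ is arbitrarily small.

Put $N_0=0$. Given $N_{n-1}$, choose an interval $T_n$ of $n$ integers with $\min T_n>N_{n-1}$ and $\sum_{m\in T_n}c_m\le\epsilon2^{-n-1}$. Then choose $N_n>N_{n-1}+\max T_n$ in our sequence, so large that
\[
B_n=\big\{a\in A:\ N_{n-1}+\max T_n<a\le N_n,\ \ (a+(T_1\cup\dots\cup T_n))\cap A=\varnothing\big\}
\]
has at least $(1-\epsilon)|A\cap[N_n]|$ elements. Let $B=\bigcup_nB_n$ and $T=\bigcup_nT_n$. Then $T$ is thick and $B$ has the required density.

Suppose that $a\in B_n$, $a'\in B_{n'}$ and $a'-a\in T_l$. The definition of $B_n$ forces $l>n$. Since $a'>\min T_l>N_{l-1}$, we also have $n'\ge l$. But then
\[
a'>N_{n'-1}+\max T_{n'}\ge a+\max T_l,
\]
a contradiction.
\end{proof}

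\begin{proof}[Proof of Theorem \ref{thm:ambient}]
Thick sets are intersective, so (1) implies (2). Proposition \ref{prop:thick} shows that (2) implies (3). Finally, an intersective set is a set of measurable recurrence (see \cite[Section 1.2]{BGLL}). By Furstenberg's correspondence principle, it meets $A-A$ whenever $d^*(A)>0$. So (3) implies (1).
\end{proof}

\section{Open questions}\label{sec:open}

We have not been able to remove the division into cases in Theorem \ref{thm:transfer}.

\begin{question}
If $S\subset\N^k$ carries a recurrent spread family as in Theorem \ref{thm:transfer}, must $S$ be $k$-intersective for $\P$?
\end{question}

The difficulty is to make the model nonnegative. Lemma \ref{lem:densemodel} involves products of many dual functions. Proposition \ref{prop:gvn} applies to such products, but it requires correlations of high order, and this reduces the density of the primes in their majorant. Each of the three cases avoids this loss in a different way.

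Theorems \ref{thm:vdc} and \ref{thm:transfer} confirm, for the sets they cover, the conjecture that every intersective set meets $\P-\P$ \cite[Conjecture 7.4]{BGLL}. The full conjecture remains open. Our method gives no information about a set of only a few differences, and we have made no attempt to optimize the size of the exceptional sets.

\begin{question}
What are the least possible exponents of $\log N$ in the bounds for $|Z|$ in Theorems \ref{thm:model} and \ref{thm:vdc}? Is the factor $\log\log N$ in Theorem \ref{thm:vdc} of the right order?
\end{question}

\appendix

\section{Proof of Lemma \ref{lem:sieve}}\label{sec:sieve}

We follow the method of \cite[Appendix D]{GT10}. We normalize the weight by its exact mean value, which gives the strong error term needed in Proposition \ref{prop:twolevel}.

Fix a smooth function $\chi:\R\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$. In this appendix $\mu$ is the M\"obius function. Define
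\[
\beta_{y,R}(n)=\frac1{\mathfrak m}\bigg(\sum_{\substack{d\mid n\\p\mid d\Rightarrow p>y}}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\bigg)^2,
\]
where $\mathfrak m$ is the mean value of the square. Put $U=\log R/\log y$. Parts (1) and (2) of the lemma will follow once we show that $\mathfrak m\asymp1/U$ with absolute constants.

Write $e^t\chi(t)=\int\psi(\xi)e^{-i\xi t}\,d\xi$, where $\psi$ is a Schwartz function. Then
\[
\chi\Big(\frac{\log d}{\log R}\Big)=\int\psi(\xi)d^{-s}\,d\xi,\qquad s=\frac{1+i\xi}{\log R}.
\]
Expanding the squares and using the Chinese remainder theorem, we get
\begin{equation}\label{eq:euler}
\mathfrak m^m\fS=\int_{\R^{2m}}\Big(\prod_{p>y}E_p\Big)\prod_{j=1}^m\psi(\xi_j)\psi(\xi_j')\,d\xi_j\,d\xi_j',
\end{equation}
where
\[
E_p=1+\frac1p\sum_S\prod_{j\in S}(-\alpha_j),\qquad\alpha_j=p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'}.
\]
The sum runs over the nonempty sets $S\subset[m]$ for which the $a_j$ with $j\in S$ are all congruent modulo $p$.

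Let $\zeta_y(1+s)=\prod_{p>y}(1-p^{-1-s})^{-1}$ and $V=\prod_{p\le y}(1-1/p)\asymp1/\log y$. When $\operatorname{Re}s>0$ and $|s|\log y$ is small, Mertens' estimates give
\begin{equation}\label{eq:zeta}
\zeta_y(1+s)=\zeta(1+s)\prod_{p\le y}(1-p^{-1-s})=\frac Vs\big(1+O(|s|\log y)\big).
\end{equation}
In particular, $|\zeta_y(1+s)|^{\pm1}\le\zeta_y(1+1/\log R)\ll U$ whenever $\operatorname{Re}s\ge1/\log R$.

First take $m=1$, so that $\fS=1$. The Euler product is
\[
E(\xi,\xi')=\prod_{p>y}\Big(1-\frac\alpha p\Big)=\big(1+O(1/y)\big)\frac{\zeta_y(1+s+s')}{\zeta_y(1+s)\zeta_y(1+s')}.
\]
It is always $O(U^3)$. For $|\xi|,|\xi'|\le U^{1/2}$, formula \eqref{eq:zeta} gives
\[
E(\xi,\xi')=\frac{1+O(y^{-1}+U^{-1/2})}{V\log R}\cdot\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}.
\]
The remaining range contributes $O(U^{-2})$ to the integral, by the decay of $\psi$. Moreover,
\[
\iint\psi(\xi)\psi(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=\int_0^\infty\chi'(t)^2\,dt>0.
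\]
For large $y$ and $U$ we conclude that
\begin{equation}\label{eq:mean}
\mathfrak m\asymp\frac1U,\qquad\iint|\psi(\xi)\psi(\xi')E(\xi,\xi')|\,d\xi\,d\xi'\ll\mathfrak m.
\end{equation}

Now let $m\le K$. We have $|E_p|\le1+4^mp^{-1-1/\log R}$, so \eqref{eq:euler} gives $\fS\ll_KU^{4^m+m}$. This proves the first bound in part (3).

Suppose that the $a_j$ are distinct, and put $\Delta=\prod_{i<j}(a_i-a_j)$. If $p\nmid\Delta$, only singletons $S$ occur in $E_p$. Hence, for $y$ large in terms of $K$,
\[
E_p=\Big(1+O_K\Big(\frac1{p^2}+\frac{1_{p\mid\Delta}}p\Big)\Big)\prod_{j=1}^m\Big(1-\frac{\alpha_j}p\Big).
\]
Insert this into \eqref{eq:euler}. The main term is exactly $\mathfrak m^m$. By \eqref{eq:mean}, there is $A=A(K)$ such that
\[
|\fS-1|\ll_K\exp\Big(\frac Ay+A\sum_{p>y,\ p\mid\Delta}\frac1p\Big)-1.
\]
Finally, for any finite set $\mathcal P$ of primes, telescoping and Mertens' theorem give
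\[
\exp\Big(A\sum_{p\in\mathcal P}\frac1p\Big)-1\le\sum_{p\in\mathcal P}(e^{A/p}-1)\exp\Big(A\sum_{p'<p}\frac1{p'}\Big)\ll_A\sum_{p\in\mathcal P}\frac{(\log p)^A}p,
\]
as in \cite[Lemma E.1]{TZ08}. This proves the second bound in part (3). \qed

\end{document}
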